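# A short proof of Arnold's planetary theorem with Pinzari's measure estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the planetary $(1+N)$-body problem has a Kolmogorov set of $(3N-1)$-dimensional tori, with the measure estimate and the logarithmic condition on the masses obtained in Pinzari's thesis. The proof uses no Deprit variables and no Laplace coefficients, and it quotes no KAM theorem. The analytic part rests on one averaging lemma. The torsion is read off from one $3\times3$ integer matrix.

## 1. Introduction

### 1.1 Statements

Consider a star of mass $m_0$ and $N\ge2$ planets of masses $\mu m_1,\dots,\mu m_N$. In canonical heliocentric coordinates the Hamiltonian is

$$H=\sum_i\Big(\frac{|y_i|^2}{2m_i}-\frac{m_0m_i}{|x_i|}\Big)+\mu f,\qquad f=\frac{|\sum_i y_i|^2}{2m_0}-\sum_{i<j}\frac{m_im_j}{|x_i-x_j|}.$$

Let $a_i$ be the semi-major axis of the $i$-th osculating ellipse. Put $\Lambda_i=m_i\sqrt{m_0a_i}$ and $\mathcal A=\{\Lambda:0<a_1<\dots<a_N\}$.

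In the spatial problem, let $\mathcal M$ be the invariant symplectic manifold on which the total angular momentum points vertically upward, and put $d'=2N-1$. In the planar problem, let $\mathcal M$ be the whole phase space, and put $d'=N$. In both cases $\mathcal M$ carries its Liouville measure.

A *KAM torus* is a real-analytic Lagrangian invariant torus on which the flow is analytically conjugate to a Diophantine linear flow. Throughout, $L=\log(1/\varepsilon)$.

**Theorem A.** *For any positive masses there is a real-analytic function $\Delta\not\equiv0$ on $\mathcal A$ with the following property. Let $B$ be an open box with compact closure in $\{\Delta\ne0\}$. There are $b,c,C,\varepsilon_*>0$ such that, for*
$$0<\varepsilon<\varepsilon_*,\qquad 0<\mu<cL^{-2b},\tag{1}$$
*$\mathcal M$ contains a compact union $\mathcal K$ of KAM tori of dimension $N+d'$ with*
$$c_B\,\varepsilon^{2d'}>\operatorname{meas}\mathcal K>c_B\big(1-C(\sqrt\varepsilon+\sqrt\mu\,L^b)\big)\varepsilon^{2d'}>0.\tag{2}$$
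*Here $c_B$ is the volume of the product of $B\times\mathbb T^N$ with the unit ball of $\mathbb R^{2d'}$. On $\mathcal K$ we have $\Lambda\in B$, and all eccentricities and inclinations are at most $C(\varepsilon+\sqrt\mu)$.*

This contains the main result of Pinzari's thesis [P, Theorem 5.1] and its planar version [P, Theorem 3.1]. Those are stated for well-separated axes, with $N\ge3$ in space, and with the weaker bound $O(1/L)$ on eccentricities and inclinations.

As in [P, CP2], the constants depend on the compact set of non-degenerate axes that is used. Since $\mathcal A$ is connected, $\{\Delta=0\}$ is a closed null set. Hence admissible boxes exhaust, up to a null set, every open set of axes, in particular every region $a_i/a_{i+1}<\delta_*$.

The thesis splits the same Hamiltonian using reduced masses. This changes the osculating axes and eccentricities by $O(\mu)$, which does not affect the conclusions.

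We also prove the abstract theorem behind Theorem A, which is Theorem 1 of [P]. For $z=(p,q)\in\mathbb R^{2d'}$ put $w_j=(p_j-iq_j)/\sqrt2$ and $J_j=|w_j|^2$. A function of $(\Lambda,\lambda,z)$ is *rotation invariant* if it is invariant under
$$(\lambda,w)\mapsto\big(\lambda+(t,\dots,t),\,e^{it}w\big).$$

**Theorem B.** *Let $B\subset\mathbb R^d$ be bounded and open, and let the $r$-neighbourhood of $\partial B$ have measure $O(r)$. Let $H=h(\Lambda)+\mu f(\Lambda,\lambda,z)$ be real-analytic near $\bar B\times\mathbb T^d\times\{0\}$, with $\lambda$-average*
$$\langle f\rangle=f_0(\Lambda)+\Omega(\Lambda)\cdot J+\tfrac12T(\Lambda)J\cdot J+O(|z|^5).$$
*Assume that on $\bar B$*
$$\det\partial^2h\neq0,\qquad\det T\ne0,\qquad k\cdot\Omega\ne0\quad(0<|k|\le4).$$
*Fix $\tau>d+d'$, and put $b=9d+9$ and $U_\varepsilon=B\times\mathbb T^d\times\{|z|<\varepsilon\}$. There are $c,C,\varepsilon_*>0$ such that, under (1), $H$ has a compact union $\mathcal K\subset U_{C/L}$ of KAM tori with*
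$$1>\frac{\operatorname{meas}\mathcal K}{\operatorname{meas}U_\varepsilon}>1-C(\sqrt\varepsilon+\sqrt\mu\,L^b)>0 .$$
*Their frequencies satisfy $|k\cdot\omega|\ge\mu\varepsilon^{5/2}|k|^{-\tau}$ for all $k\neq0$.*

*If $f$ is rotation invariant, the condition $k\cdot\Omega\ne0$ is needed only when $\sum k_j=0$, and $\mathcal K\subset U_{C(\varepsilon+\sqrt\mu)}$.*

Here $k$ is an integer vector and $|k|=\sum|k_j|$. The condition on $\partial B$ is also used in the measure estimate of [P].

### 1.2 Previous proofs

Arnold [A] proved the planar three-body case, and Robutel [R] the spatial three-body case. The first general proof is due to Herman and Féjoz [F1]; Chierchia and Pusateri [CPu] gave an analytic version. These two general proofs use KAM theory under weak non-degeneracy. They avoid the torsion and do not give (2).

The only proof of (2) that I know is that of [P], published in [CP1, CP2]; see the surveys [F2, P4]. It has three main parts:

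- the construction and regularization of Deprit's variables;
- a fourth-order expansion of the secular Hamiltonian in those variables, in terms of Laplace coefficients;
- a two-scale KAM theorem, preceded by a separate averaging theorem and several normalizations.

The later works [P2, P3] treat other regimes of eccentricities and inclinations.

### 1.3 What is new

The contribution is the proof, which replaces each of these three parts.

1. **No special coordinates.** In Poincaré variables, $\mathcal M$ is a graph of cubic order over a linear subspace. Its Darboux coordinates therefore differ from the linear ones only at order five, and the torsion does not see the difference (§7).
2. **No fourth-order expansion in Laplace coefficients.** Rotational symmetry makes the torsion of the two modes of a distant planet split off. Both the base and the step of the induction on $N$ then follow from the matrix (8) (§§5–6).
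3. **No two-scale KAM theorem.** We measure a small divisor by the distance to its resonance in action space. This gives a KAM theorem that needs no upper bound on the Hessian (§3). The good actions form a decreasing sequence of compact sets, so no frequency map is inverted during the iteration.

Several ideas are borrowed. Lemma 1 is a crude form of the normal form lemmas of [Pö, BCV]. The iteration is Arnold's, and the use of one lemma for both averaging and KAM appears in [DG]. For other multi-scale KAM theorems see [QLY]. Partial reduction in Poincaré variables was proposed in [A] and studied in [MRL, F1]. That only resonances with $\sum k_j=0$ matter is observed in [MRL, CP2]. The relation between reduced and unreduced torsion was derived in [CP3] from the regularized Deprit variables; here the part we need is proved directly. Induction by separating the planets, and analytic continuation in the axes, are used in [F1, P]. The quadrupole formula is classical [H], and is applied to the planetary normal form in [P2].

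Apart from textbook analysis, we quote only the existence of Poincaré's variables.

## 2. Averaging

In §§2–4, "analytic" means holomorphic and real at real points. For compact $A\subset\mathbb R^n$, let $A_r$ be its open complex $r$-neighbourhood. Put $\mathbb T^n_s=\{|\operatorname{Im}\theta_j|<s\}$ and
$$D(A,r,s)=A_r\times\mathbb T^n_s\times\{z\in\mathbb C^{2d'}:|z|<s\},$$
with symplectic form $dI\wedge d\theta+dp\wedge dq$. We allow $d'=0$.

**Lemma 1.** *Given $n,d'$ and $\kappa>0$, there is $K_*$ with the following property. Let $0<r\le1$ and $0<\sigma<s\le1$, let $\ell\ge1$ be an integer, and let $K\ge\max\{K_*,(\ell/\sigma)^2\}$. Let $h(I)$ and $P$ be analytic on $D(A,r,s)$, with*
$$|k\cdot\partial h|\ge\kappa r\quad(0<|k|\le K),\qquad |P|\le\delta,\qquad\eta:=K^{2n+2}\delta/r^2\le1 .$$
*Then there is an injective analytic symplectic map $\Phi:D(A,r/2,s-\sigma)\to D(A,r,s)$ such that*
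$$(h+P)\circ\Phi=h+g(I,z)+P',\qquad|g-\langle P\rangle|\le\eta\delta,\qquad|P'|\le2^{-\ell}\delta .$$
*It moves $\theta$ by at most $\eta$, and it moves $I$ and $z$ by at most $\eta r$. If $P$ is rotation invariant, so is $g$.*

*Proof.* Constants $C$ depend only on $n,d',\kappa$. Put $D_t=D(A,r-tr/(2\ell),s-t\sigma/\ell)$ and $\delta_i=2^{-i}\delta$. Suppose that after $i<\ell$ steps the Hamiltonian on $D_i$ is $h+g_i+P_i$, where $g_i=\sum_{j<i}\langle P_j\rangle$ and $|P_j|\le\delta_j$ for $j\le i$.

Write $P_i=\langle P_i\rangle+P^{\rm lo}+P^{\rm hi}$, where $P^{\rm lo}$ contains the Fourier modes $0<|k|\le K$. The $k$-th mode is bounded by $\delta_i$ on $D_i$, and by $\delta_ie^{-|k|/\sqrt K}$ on $D_{i+1}$. So, for $K_*$ large,
$$|P^{\rm lo}|\le CK^n\delta_i\ \text{ on }D_i,\qquad|P^{\rm hi}|\le\delta_i/4\ \text{ on }D_{i+1}.$$
Solve $\partial h\cdot\partial_\theta\chi=P^{\rm lo}$ mode by mode. Then $|\chi|\le CK^n\delta_i/r$ on $D_i$.

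By Cauchy's estimate on $D_{i+1/2}$, an $I$-derivative costs a factor $C\sqrt K/r$, and a $\theta$- or $z$-derivative costs $C\sqrt K$. Thus the Hamiltonian flow $\phi^t$ of $\chi$ satisfies
$$|\dot\theta|\le2^{-i}\eta/K,\qquad|\dot I|,\,|\dot z|\le2^{-i}\eta r/K .$$
It therefore maps $D_{i+1}$ into $D_{i+1/2}$ for $0\le t\le1$.

The derivative of $h$ along this flow is $-P^{\rm lo}$. Hence $(h+g_i+P_i)\circ\phi^1=h+g_{i+1}+P_{i+1}$, where $P_{i+1}=P^{\rm hi}+E$ and
$$E=\big[(g_i+P_i)\circ\phi^1-(g_i+P_i)\big]-\int_0^1(P^{\rm lo}\circ\phi^t-P^{\rm lo})\,dt .$$
Both $g_i+P_i$ and $P^{\rm lo}$ are bounded by $CK^n\delta$. Their Poisson brackets with $\chi$ are thus at most $CK^{2n+1}\delta\delta_i/r^2$, which gives $|E|\le\eta\delta_i/4$.

Consequently $|P_{i+1}|\le\delta_{i+1}$ and $|\langle P_{i+1}\rangle|=|\langle E\rangle|\le\eta\delta_i/4$. Compose the $\ell$ maps and sum these bounds. Every step preserves rotation invariance. ∎

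## 3. A KAM theorem with no upper bound on the Hessian

**Proposition 2.** *Given $n$, $\tau>n$, $0<s\le1$ and $\kappa>0$, there are $c,C>0$ with the following property. Let $A\subset[0,1]^n$ be compact and $0<\gamma\le1$. Let $H=h(I)+P(I,\theta)$ be analytic on $A_\gamma\times\mathbb T_s^n$, with $|P|\le c\gamma^2$. Suppose that, for some real symmetric invertible matrix $M$,*
$$\|M^{-1}\|\le1/\kappa,\qquad M^{-1}\partial h-\mathrm{id}\ \text{ is }\tfrac14\text{-Lipschitz on }A_\gamma .$$
*Then the real part of the domain contains a compact union of KAM tori of measure at least $(2\pi)^n(\operatorname{meas}A-C\gamma)$. Their frequencies satisfy $|k\cdot\omega|\ge C^{-1}\gamma|k|^{-\tau}$.*

*Proof.* **Parameters.** Fix an integer $\ell$ with $2^\ell\ge2\cdot4^{2n+2+3\tau}$, and then $K\ge\max\{K_*,(4\ell/s)^2\}$. Put
$$K_j=4^jK,\qquad r_j=\gamma K_j^{-\tau},\qquad s_j=\tfrac s2(1+2^{-j}),\qquad\delta_j=2^{-\ell j}c\gamma^2 .$$
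Then $K_j\ge(\ell/(s_j-s_{j+1}))^2$, and
$$\eta_j:=K_j^{2n+2}\delta_j/r_j^2\le c_12^{-j}K_j^{-\tau},\tag{3}$$
where $c_1=cK^{2n+2+3\tau}$ can be made as small as we wish.

**Iteration.** Start from $A^0=A$, $h_0=h$ and $P_0=P$. Suppose that $h_j+P_j$ is analytic on $D(A^j,r_j,s_j)$ with $|P_j|\le\delta_j$. Put $u_j=M^{-1}\partial h_j$, and suppose that $u_j-\mathrm{id}$ is $\frac12$-Lipschitz on $(A^j)_{r_j}$. Let $e_k$ be the Euclidean unit vector in the direction $Mk$, and set
$$A^{j+1}=\{I\in A^j:\ |e_k\cdot u_j(I)|\ge3r_j\ \text{ for }0<|k|\le K_j\}.$$

On a line parallel to $e_k$, the function $e_k\cdot u_j$ increases at rate at least $\frac12$ between points of $A^j$. So the set removed because of $k$ meets that line in a set of diameter at most $12r_j$. By Fubini's theorem,
$$\operatorname{meas}(A^j\setminus A^{j+1})\le CK_j^nr_j=C\gamma K_j^{n-\tau}.\tag{4}$$

On $(A^{j+1})_{r_j}$ we have $|e_k\cdot u_j|\ge r_j$, and hence
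$$|k\cdot\partial h_j|=|Mk\cdot u_j|\ge\kappa r_j\qquad(0<|k|\le K_j).$$
Lemma 1 gives a map $\Phi_j$ and a new Hamiltonian $h_{j+1}+P_{j+1}$, with $|P_{j+1}|\le\delta_{j+1}$ and $|h_{j+1}-h_j|\le2\delta_j$ on $(A^{j+1})_{r_j/2}$.

Note that $r_{j+1}<r_j/4$. On $(A^{j+1})_{r_{j+1}}$ the gradient of $h_{j+1}-h_j$ is therefore bounded by $C\delta_j/r_j$. It is also $C\delta_j/r_j^2$-Lipschitz there: use Cauchy's estimate for points closer than $r_j/8$, and the sup bound for other pairs. By (3), the resulting corrections to the Lipschitz constant of $u_0-\mathrm{id}$ sum to less than $\frac14$. So the induction continues.

**Convergence.** Let $A^\infty=\bigcap A^j$. By (4), $\operatorname{meas}A^\infty\ge\operatorname{meas}A-C\gamma$.

Put $\Psi_j=\Phi_0\circ\dots\circ\Phi_{j-1}$. Since $\Psi_j-\mathrm{id}$ is uniformly bounded, $\|D\Psi_j\|\le C/r_j$ on $D(A^\infty,r_j/2,s/3)$. Hence
$$|\Psi_{j+1}-\Psi_j|\le C\eta_j/r_j\le C2^{-j}/\gamma\quad\text{on }A^\infty\times\mathbb T^n_{s/4},$$
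and $\Psi_j$ converges uniformly there to a map $\Psi$. This map moves $I$ by less than $\gamma$ and $\theta$ by at most $2c_1$. By Cauchy's estimate, each $\Psi(I,\cdot)$ is an analytic embedding of $\mathbb T^n$. It is Lagrangian, being a $C^1$ limit of Lagrangian embeddings.

On $A^\infty$ the gradients $\partial h_j$ converge to some $\omega$, and
$$K_j|\omega-\partial h_j|\le CK_j\sum_{i\ge j}\delta_i/r_i\le\kappa r_j/2 .$$
Given $k\ne0$, take the first $j$ with $K_j\ge|k|$. Then $|k\cdot\omega|\ge\kappa r_j/2\ge C^{-1}\gamma|k|^{-\tau}$.

On $A^\infty\times\mathbb T^n$, the Hamiltonian vector fields satisfy
$$X_H\circ\Psi_j=D\Psi_j\,X_{h_j+P_j}=\partial_\theta\Psi_j\,\partial h_j+O(\delta_j/r_j^2).$$
In the limit $X_H\circ\Psi=\partial_\theta\Psi\,\omega$, so each $\Psi(I,\mathbb T^n)$ is a KAM torus.

**Measure.** Every open neighbourhood of the compact set $\Psi(A^\infty\times\mathbb T^n)$ contains $\Psi_j(A^\infty\times\mathbb T^n)$ for large $j$. The latter has measure $(2\pi)^n\operatorname{meas}A^\infty$, because $\Psi_j$ is injective and symplectic. Outer regularity of the measure finishes the proof. ∎

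## 4. Proof of Theorem B

Fix $0<s\le1$ such that $h$ and $f$ are analytic near the closure of $D(\bar B,s,s)$. Constants are independent of $\varepsilon$ and $\mu$. Take $\varepsilon$ small and $\mu\le L^{-2b}$, and put
$$\ell=\lceil8L\rceil,\qquad K=L^3,\qquad\rho=\varepsilon^{3/5}+\sqrt\mu\,K^{2d+2}.$$
Then $2^{-\ell}\le\varepsilon^5$, $\mu/\rho^2\le K^{-4d-4}$, and $\rho\to0$ as $\varepsilon\to0$.

**Step 1: averaging over $\lambda$.** Let $A$ be the set of $\Lambda\in B$ at distance at least $2\rho$ from $\partial B$ such that $|k\cdot\partial h(\Lambda)|\ge C_1K\rho$ for $0<|k|\le K$. For $C_1$ large, $|k\cdot\partial h|\ge\rho$ on $A_\rho$ for these $k$. Since $\partial h$ is a local diffeomorphism near the compact set $\bar B$,
$$\operatorname{meas}(B\setminus A)\le CK^{d+1}\rho\le C(\sqrt\varepsilon+\sqrt\mu\,L^b).\tag{5}$$

Apply Lemma 1 with $r=\rho$, $\sigma=s/2$ and $\delta=C\mu$. Then $\eta\le C/L$ and $\eta\rho\le C\sqrt\mu$. On $D(A,\rho/2,s/2)$ we obtain
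$$H\circ\Phi=h+\mu g(\Lambda,z)+O(\mu\varepsilon^5),\qquad g=\langle f\rangle+O(1/L),$$
and $\Phi$ moves $z$ by $O(\sqrt\mu)$.

**Step 2: restoring the normal form.** Let $\mathcal E$ be the span of the monomials $w^\alpha\bar w^\beta$ with $\alpha\ne\beta$ and $|\alpha|+|\beta|\le4$, regarded as polynomials in $(p,q)$. In the rotation invariant case, keep only those with $|\alpha|=|\beta|$. Let $\Pi$ project Taylor series onto $\mathcal E$, and let $\phi_\chi$ be the time-one map of a small $\chi\in\mathcal E$. For each $\Lambda\in A_{\rho/2}$ we solve
$$\Pi\big(g(\Lambda,\cdot)\circ\phi_\chi\big)=0 .$$

With $\langle f\rangle$ in place of $g$, a solution is $\chi=0$, and the derivative there is $\chi\mapsto\Pi\{\langle f\rangle,\chi\}$. This operator is triangular with respect to degree, with diagonal entries $\pm i(\alpha-\beta)\cdot\Omega$. So it has a uniformly bounded inverse.

Replacing $\langle f\rangle$ by $g$ changes the equation by $O(1/L)$ on a fixed complex ball of $\mathcal E$. The implicit function theorem gives a unique small solution $\chi(\Lambda)=O(1/L)$, analytic on $A_{\rho/2}$. Thus, uniformly for $|z|<s/4$,
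$$g\circ\phi_\chi=G(\Lambda,J)+O(|z|^5).$$
Here $G$ is a quadratic polynomial in $J$ whose coefficients are within $O(1/L)$ of those of $f_0+\Omega\cdot J+\frac12TJ\cdot J$. We have $|\phi_\chi(z)|\le|z|+C/L$. In the invariant case $\chi$ has no linear terms, so $|\phi_\chi(z)|\le C|z|$.

Now regard $\chi(\Lambda,z)$ as a Hamiltonian on the whole phase space. Its time-one map has the form $(\Lambda,\lambda+\vartheta(\Lambda,z),\phi_\chi(z))$, with $|\vartheta|\le C/\rho$ for $\Lambda\in A_{\rho/4}$.

Restrict to $\Lambda$ within $O(\varepsilon^2)$ of a point $\Lambda^*\in A$, and to $z=O(\varepsilon)$. Then $\vartheta$ differs from the real vector $\vartheta(\Lambda^*,0)$ by $O(\varepsilon^2/\rho^2+\varepsilon/\rho)=o(1)$. We may therefore compose this map with $\Phi$ for $\lambda\in\mathbb T^d_{s/4}$. In the new variables,
$$H/\mu=\tilde h(\Lambda,J)+O(\varepsilon^5),\qquad\tilde h=h/\mu+G .$$

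**Step 3: rescaling.** Tile $\mathbb R^d$ by cubes $\Lambda_0+\varepsilon^2[0,1]^d$, and keep those that meet $A$. On each of them put
$$\Lambda=\Lambda_0+\varepsilon^2x,\qquad(p_j,q_j)=\varepsilon\sqrt{2y_j}\,(\cos\psi_j,\sin\psi_j),\qquad I=(x,y),\quad\theta=(\lambda,\psi).$$
The symplectic form is $\varepsilon^2dI\wedge d\theta$. After time is multiplied by $\mu\varepsilon^2$, the Hamiltonian is
$$\varepsilon^{-4}\tilde h(\Lambda_0+\varepsilon^2x,\varepsilon^2y)+O(\varepsilon).$$
Its integrable part has Hessian $\partial^2\tilde h$. Let $\gamma=C_2\sqrt\varepsilon$ and
$$Q=\Big\{x\in[\gamma,1-\gamma]^d,\ \ y_j\ge\gamma,\ \ \sum y_j\le\tfrac12-d'\gamma\Big\}.$$
The Hamiltonian is analytic on $Q_\gamma\times\mathbb T^{d+d'}_{s/4}$, and the constant in $O(\varepsilon)$ does not depend on $C_2$.

We check the Hessian hypothesis of Proposition 2. Using blocks of sizes $d$ and $d'$, put $W=\operatorname{diag}(\mu,1)\,\partial^2\tilde h$ and $R=\operatorname{diag}(\rho,1)$. Each $\Lambda$-derivative of $G$ costs a factor $C/\rho$, so
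$$R^{-1}WR=\begin{pmatrix}\partial^2h+O(\mu/\rho^2)&O(\mu/\rho^2)\\O(1)&T+O(1/L)\end{pmatrix}.$$
This matrix has a bounded inverse. Hence
$$\|W^{-1}\|\le C/\rho,\qquad(\partial^2\tilde h)^{-1}=R\,(R^{-1}WR)^{-1}\operatorname{diag}(\mu/\rho,1)=O(1).$$

The derivatives of $W$ with respect to $(\Lambda,J)$ are $O(\rho^{-2})$, so $W$ varies by $O(\varepsilon^2/\rho^2)$ on $Q_\gamma$. Let $M$ and $W_0$ be the values of $\partial^2\tilde h$ and $W$ at one point of $Q$. Then
$$M^{-1}\partial^2\tilde h-\mathrm{Id}=W_0^{-1}(W-W_0)=O(\varepsilon^2/\rho^3)=O(\varepsilon^{1/5}).$$
Since $Q_\gamma$ is convex, the Lipschitz hypothesis follows.

For $C_2$ large, Proposition 2 applies with the same constants on every cube. It gives KAM tori over the interior of the cube, filling all but a fraction $O(\sqrt\varepsilon)$ of $\text{cube}\times\mathbb T^d\times\{|z|<\varepsilon\}$. In the original time their frequencies satisfy
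$$|k\cdot\omega|\ge\mu\varepsilon^2C^{-1}\gamma|k|^{-\tau}\ge\mu\varepsilon^{5/2}|k|^{-\tau}.$$

The cubes cover $A$ and lie in $B$, so the union of these tori is a compact subset of $U_\varepsilon$. Let $\mathcal K$ be its image in the original variables. The changes of variables are injective and preserve volume, so (5) gives the measure estimate. The lower bound is positive when $c$ and $\varepsilon_*$ are small. Finally, $\Lambda\in A_\rho\cap\mathbb R^d\subset B$ on $\mathcal K$, and Steps 1 and 2 give the bounds on $|z|$. ∎

## 5. The secular function

We return to the planets. We describe the spatial case; for the planar case, delete all inclination variables.

Let $e_j,\iota_j,\varpi_j,\theta_j,\lambda_j$ be the eccentricity, inclination, longitude of perihelion, longitude of the node and mean longitude of planet $j$. Put $\Gamma_j=\Lambda_j\sqrt{1-e_j^2}$ and
$$u_j=\sqrt{\Lambda_j-\Gamma_j}\;e^{i\varpi_j},\qquad v_j=\sqrt{\Gamma_j(1-\cos\iota_j)}\;e^{i\theta_j},\qquad z=(u,v)\in\mathbb C^{2N}.$$
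Each complex variable stands for a real pair through $(p-iq)/\sqrt2$.

These are Poincaré's variables (see [F2]). They are real-analytic canonical coordinates near the direct circular horizontal orbits, and $x_j/a_j$ is a fixed real-analytic function of $(\lambda_j,u_j/\sqrt{\Lambda_j},v_j/\sqrt{\Lambda_j})$. The Kepler part of $H$ is $h=-\sum m_0^2m_j^3/(2\Lambda_j^2)$, whose Hessian is invertible. The function $f$ is rotation invariant.

Since $\langle y_j\rangle=0$ and $\langle|y_j|^2\rangle=m_0m_j^2/a_j$, the average $\langle f\rangle$ differs by a function of $\Lambda$ alone from
$$F(\Lambda,z)=-\sum_{i<j}m_im_j\big\langle|x_i-x_j|^{-1}\big\rangle .$$
The maps $z\mapsto e^{it}z$, $z\mapsto\bar z$ and $v\mapsto-v$ move all the ellipses by one isometry, so they preserve $F$. Hence
$$F=F_0+F_2+F_4+O(|z|^6),\qquad F_2=\bar z\cdot Sz .$$
Here $F_4$ has bidegree $(2,2)$ in $(z,\bar z)$, and $S$ is real symmetric and preserves the $u$-space and the $v$-space.

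Let $\nu$ be the unit vector with $u=0$ and $v_j=(\Lambda_j/\sum_i\Lambda_i)^{1/2}$, and put $\xi=\nu\cdot z$. The horizontal part of the total angular momentum, written as a complex number, is
$$-i\sum_jv_j\sqrt{2\Lambda_j-2|u_j|^2-|v_j|^2}=-i\Big(2\sum_j\Lambda_j\Big)^{1/2}\big(\xi+\xi_3+O(|z|^5)\big),\tag{6}$$
where $\xi_3$ is cubic. Let $V=\{\xi=0\}$; in the planar case, let $V$ be the $u$-space. In both cases $\dim_{\mathbb C}V=d'$.

**Lemma 3.** *We have $S\nu=0$. Let $(w,\xi)$ be unitary coordinates in which $F_2=\sum\Omega_j|w_j|^2$. Then:*

*(a) every monomial of $F_4$ has degree at least two in $(w,\bar w)$;*

*(b) $F_4$ contains no monomial $|w_j|^2|\xi|^2$.*

*Proof.* The point $\xi\nu$ represents circular orbits in one common plane. It is the image of the critical point $z=0$ under a rotation of space, so it is a critical point of $F$ with the same critical value. This gives $S\nu=0$ and (a).

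The function (6) is independent of $\lambda$ and Poisson commutes with $f$. After averaging, it commutes with $F$ in the variables $z$. The cubic terms of this identity read
$$\{F_4,\xi\}+\{F_2,\xi_3\}=0 .$$
The operator $\{F_2,\cdot\}$ is diagonal on monomials and annihilates $|w_j|^2\xi$. So this monomial is absent from $\{F_4,\xi\}$, which is a non-zero multiple of $\partial F_4/\partial\bar\xi$. This is (b). ∎

Let $\mathcal Z$ be the set of non-zero integer vectors whose positive entries sum to at most $2$ and whose negative entries sum to at least $-2$. Call $\Lambda\in\mathcal A$ **good** if the following two conditions hold.

- **(G1)** The eigenvalues $\Omega$ of $S|_V$ satisfy $k\cdot\Omega\ne0$ for all $k\in\mathcal Z$. In particular they are distinct and non-zero.
- **(G2)** $\det T\ne0$, where $\frac12TJ\cdot J$ is the average of $F_4(w,0)$ over the arguments of the $w_j$.

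**Lemma 4.** *The good set is $\{\Delta\ne0\}$ for a real-analytic function $\Delta$ on $\mathcal A$.*

*Proof.* Choose an orthonormal basis of $V$ depending analytically on $\Lambda$. Then $S|_V$ and $F_4|_V$ have analytic coefficients. The product $\Delta_1=\prod_{k\in\mathcal Z}k\cdot\Omega$ is a symmetric polynomial in $\Omega$, divisible by every difference $\Omega_i-\Omega_l$.

The entry $T_{ij}$ is a contraction of the coefficients of $F_4|_V$ with the $i$-th and $j$-th spectral projectors. The $i$-th projector is $\prod_{l\ne i}(S|_V-\Omega_l)/(\Omega_i-\Omega_l)$. Therefore, for a large integer $p$, the function $\Delta=\Delta_1^p\det T$ is a symmetric polynomial in $\Omega$ with analytic coefficients, and is divisible by $\Delta_1$. It is thus analytic on $\mathcal A$, and it is non-zero exactly at the good points. ∎

## 6. Good axes exist

### 6.1 The quadrupole term

Let $x$ and $x'$ move on ellipses with axes $a\ll a'$, eccentricity vectors $\mathbf e,\mathbf e'$ and unit normals $\mathbf n,\mathbf n'$. With $r'=|x'|$,
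$$\frac1{|x-x'|}=\frac1{r'}+\frac{x\cdot x'}{r'^3}+\frac{3(x\cdot x')^2-|x|^2r'^2}{2r'^5}+O\Big(\frac{a^3}{a'^4}\Big).$$
The first term has mean $1/a'$. In terms of the outer true anomaly $\varphi$,
$$d\lambda'=\frac{r'^2\,d\varphi}{a'^2\sqrt{1-e'^2}},\qquad\frac1{r'}=\frac{1+e'\cos\varphi}{a'(1-e'^2)} .$$
So the second term has $\lambda'$-mean zero, and the third has $\lambda'$-mean
$$\frac{|x|^2-3(x\cdot\mathbf n')^2}{4a'^3(1-e'^2)^{3/2}} .$$
In terms of the inner eccentric anomaly $E$, we have $x=a(\cos E-e,\sqrt{1-e^2}\sin E)$ and $d\lambda=(1-e\cos E)\,dE$. Hence
$$\langle x\otimes x\rangle=\tfrac12a^2\big[(1-e^2)(\mathrm{Id}-\mathbf n\otimes\mathbf n)+5\,\mathbf e\otimes\mathbf e\big].$$
Altogether, $\langle|x-x'|^{-1}\rangle=1/a'+a^2\mathfrak q/(8a'^3)+O(a^3/a'^4)$, where
$$\mathfrak q=\frac{-1+6e^2+3(1-e^2)(\mathbf n\cdot\mathbf n')^2-15(\mathbf e\cdot\mathbf n')^2}{(1-e'^2)^{3/2}}.\tag{7}$$

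Suppose now that the outer orbit is horizontal. Let $X=|u|^2/\Lambda$ and $Y=|v|^2/\Lambda$ for the inner planet, and let $Z=|u|^2/\Lambda$ for the outer one. Then
$$\mathfrak q=(1-Z)^{-3}\big[-1+6(2X-X^2)+3(1-X-Y)^2-15e^2\sin^2\iota\,\sin^2(\varpi-\theta)\big].$$
To leading order $e^2\sin^2\iota=4XY$. The average of $\mathfrak q$ over the arguments is therefore
$$2+6(X-Y+Z)+3\,(X,Y,Z)\,\mathsf T\,(X,Y,Z)^{\top}+\cdots,\qquad\mathsf T=\begin{pmatrix}-1&-4&3\\-4&1&-3\\3&-3&4\end{pmatrix}.\tag{8}$$
We shall use four principal minors of $\mathsf T$, all non-zero.

| Case | Variables | Minor |
|---|---|---|
| space, two planets | $X,Y,Z$ | $4$ |
| space, adding a planet | $Y,Z$ | $-5$ |
| plane, two planets | $X,Z$ | $-13$ |
| plane, adding a planet | $Z$ | $4$ |

As a check, the first three of these minors, taken for $-\frac34\mathsf T$, are $-\frac{27}{16}$, $-\frac{45}{16}$ and $-\frac{117}{16}$. These are the constants found in [P].

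### 6.2 The induction

**Proposition 5.** *For every $N\ge2$ and all positive masses, a good $\Lambda$ exists.*

*Proof.* Fix $\Lambda_1,\dots,\Lambda_{N-1}$, good if $N\ge3$. Put $\Lambda_N=1/t$ and let $t\to0$, so that $a_N$ is proportional to $t^{-2}$.

Primes now refer to the system of the first $N-1$ planets. It has secular function $F'$ and coordinates $(w',\xi')$ as in Lemma 3. For $N=2$ this means $F'=0$, $w'=u_1$ and $\xi'=v_1$. Put $\Sigma=\sum_{j<N}\Lambda_j$. Let $\mathfrak q_j$ be (7) for the planets $j$ and $N$. Up to an additive constant,
$$F=F'-c_0t^6\big[\mathcal Q+O(t^2)\big],\qquad\mathcal Q=\sum_{j<N}m_ja_j^2\,\mathfrak q_j,\tag{9}$$
with $c_0>0$ fixed. Here $\mathcal Q$ is a fixed analytic function of $(w',\xi',\sqrt t\,u_N,\sqrt t\,v_N)$. The remainder bound holds on a fixed complex neighbourhood of the origin in these variables, so it also holds for the Taylor coefficients.

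On $V$ we have $v_N=-\sqrt{t\Sigma}\,\xi'$. So, with $\zeta=\sqrt{1+t\Sigma}\,\xi'$, the coordinates $(w',\zeta,u_N)$ on $V$ are unitary, and $\sqrt t\,v_N=O(t)\zeta$. Call $(w',\zeta,\sqrt t\,u_N)$ the *scaled variables*. In them,
$$F|_V=F'(w',\xi')-c_0t^6\big[\mathcal Q(w',\zeta,\sqrt t\,u_N,0)+O(t)\big].\tag{10}$$
In this last $\mathcal Q$ the outer orbit is horizontal, as in (8). Put $Y=|\zeta|^2/\Sigma$ and $Z=t|u_N|^2$.

**Two planets.** By (7), the quadratic part of $\mathfrak q_1$ is
$$6\Big(|u_1|^2/\Lambda_1+t|u_2|^2-\big|v_1/\sqrt{\Lambda_1}-\sqrt t\,v_2\big|^2\Big).$$
By (9), in the coordinates $(u_1,\zeta,u_2)$, the matrix $S|_V$ is a non-zero multiple of
$$\operatorname{diag}\big(\Lambda_1^{-1},\,-\Lambda_1^{-1}-t,\;t\big)+O(t^2).$$
Hence $k\cdot\Omega$ is proportional to
$$(k_1-k_2)\Lambda_1^{-1}+(k_3-k_2)t+O(t^2).$$
No $k\in\mathcal Z$ has $k_1=k_2=k_3$, so (G1) holds for small $t$. In the plane, set $k_2=0$.

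The three diagonal entries have distinct limits. So the diagonalizing change of coordinates is $\mathrm{Id}+O(t^2)$, which is $\mathrm{Id}+O(t^{3/2})$ in the scaled variables. By (10) and (8), the torsion in the variables $(X,Y,Z)$ is a non-zero multiple of $\mathsf T+o(1)$. This gives (G2). In the plane, use the $(X,Z)$ minor.

**Adding a planet.** Let $N\ge3$. At $w'=0$ the inner orbits are circular and coplanar. There every $\mathfrak q_j$ in (10) is given by (8) with $X=0$ and the same $Y,Z$.

We have $S|_V=\operatorname{diag}(\Omega',0,0)+O(t^6)$. This matrix splits into a $u$-block, which contains $u_N$, and a $v$-block, which contains $\zeta$. By (G1) for the inner system, the limiting eigenvalues within each block are simple.

The diagonalizing change is therefore $\mathrm{Id}+O(t^6)$, and the eigenvalues are the diagonal entries up to $O(t^{12})$. By the terms $-6Y+6Z$ in (8), the two new eigenvalues have exact orders $t^6$ and $t^7$.

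Write $k\in\mathcal Z$ as $(k',k'')$, where $k''$ refers to the new eigenvalues. If $k'\ne0$, then $k\cdot\Omega\to k'\cdot\Omega'\neq0$. If $k'=0$, then $k\cdot\Omega\ne0$ for small $t$, because the two orders differ. This proves (G1).

In the scaled variables the diagonalizing change is $\mathrm{Id}+O(t^5)$. After this change, the quartic part of $F'$ contributes to the torsion, written in the variables $(J',Y,Z)$, as follows:

- $T'+o(1)$ to the $J'$ block;
- $O(t^5)$ to the mixed entries, by Lemma 3(b) and because $F'$ does not involve $u_N$;
- $O(t^{10})$ to the $(Y,Z)$ block, by Lemma 3(a), since at least two factors $w'$ or $\bar w'$ must each supply a factor $O(t^5)$.

The second term of (10) contributes $O(t^6)$ to every entry, and the leading part of its $(Y,Z)$ block is given by (8). So, for a fixed $c_0'>0$, the torsion is
$$\begin{pmatrix}T'+o(1)&O(t^5)\\[2pt]O(t^5)&-c_0't^6\left[\begin{pmatrix}1&-3\\-3&4\end{pmatrix}+o(1)\right]\end{pmatrix}.$$
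Its determinant is $c_0'^2\,t^{12}\big(-5\det T'+o(1)\big)$, which is non-zero for small $t$. In the plane the inner $2\times2$ matrix is replaced by the number $4$. This proves (G2). ∎

## 7. Proof of Theorem A

By Lemma 4 and Proposition 5, the good set is $\{\Delta\ne0\}$ with $\Delta\not\equiv0$. Let $\bar B$ be a compact box of good points. Near $\bar B$ the eigenvalues of $S$ are simple, so the coordinates $(w,\xi)$ can be chosen analytic in $\Lambda$. It remains to put $H|_{\mathcal M}$ in the form required by Theorem B. All the constructions below are analytic in $\Lambda$ and commute with $w\mapsto e^{it}w$.

**Darboux coordinates.** (This step is void in the plane.) Fix $\Lambda$. By (6), $\mathcal M$ is given near $z=0$ by a graph $\xi=O(|w|^3)$. The form $\alpha=\frac12\sum(p\,dq-q\,dp)$ restricts on this graph to $\alpha_0+\alpha_1$. Here $\alpha_0$ is the same form in the variables $w$, and $\alpha_1=O(|w|^5)$ is the contribution of $\xi$.

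Following Moser, define the vector field $\mathcal Y_t$ by
$$d(\alpha_0+t\alpha_1)(\mathcal Y_t,\cdot)=-\alpha_1 .$$
Its flow from $t=0$ to $t=1$ pulls $d(\alpha_0+\alpha_1)$ back to $d\alpha_0$, and has the form $w+O(|w|^5)$. In these canonical coordinates,
$$F|_{\mathcal M}=F_0+\Omega\cdot J+F_4(w,0)+O(|w|^6).$$

**Birkhoff normal form.** Each monomial of $F_4(w,0)$ that is not a function of $J$ is an eigenvector of $\{\Omega\cdot J,\cdot\}$, with eigenvalue $\pm ik\cdot\Omega$ for some $k\in\mathcal Z$. By (G1), the time-one map of a rotation invariant quartic polynomial removes all these monomials. We obtain, for each $\Lambda$, a symplectic parametrization $z=\mathcal P(\Lambda,w)$ of the graph, with
$$F\circ\mathcal P=F_0+\Omega\cdot J+\tfrac12TJ\cdot J+O(|w|^6).$$

**Restoring $\Lambda$ as a variable.** The form $\mathcal P^*\alpha-\alpha_0$ is closed on each slice $\Lambda=\text{const}$. Hence it equals $d\mathcal S+\sigma(\Lambda,w)\cdot d\Lambda$, with $\mathcal S(\Lambda,0)=0$. This normalization makes $\mathcal S$ and $\sigma$ unique, hence rotation invariant. The symplectic form of $\mathcal M$ is then
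$$d\Lambda\wedge d(\lambda-\sigma)+d\alpha_0 .$$
So $(\Lambda,\lambda-\sigma,w)$ are canonical coordinates on $\mathcal M$. The shift $\sigma$ does not depend on $\lambda$, so it does not change averages. The function $f$ remains rotation invariant.

Every $k\ne0$ with $|k|\le4$ and $\sum k_j=0$ lies in $\mathcal Z$. Thus (G1) and (G2) give the hypotheses of the rotation invariant case of Theorem B, with $d=N$. Finally, $\operatorname{meas}U_\varepsilon=c_B\varepsilon^{2d'}$, and eccentricities and inclinations are $O(|w|)$. Theorem A follows. ∎

The theorem of the thesis on the fully reduced problem [P, Theorem 6.2] is a consequence.

**Corollary.** *For $N\ge2$ and small $\mu$, the spatial problem on $\mathcal M$, reduced by rotations about the vertical, has a set of positive measure filled by analytic $(3N-2)$-dimensional invariant tori with Diophantine linear flow. On them, eccentricities and inclinations are $O(\sqrt\mu)$.*

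*Proof.* Take $\varepsilon=\sqrt\mu$ in Theorem A. The vertical angular momentum is constant on each torus, because orbits are dense. Since the torus is Lagrangian, the generator of the rotations is tangent to it.

This generator commutes with the minimal linear flow, so it is a constant vector in the linearizing angles. The circle action is free, so that vector is a primitive integer vector. After a change of basis of $\mathbb Z^{3N-1}$, taking the quotient amounts to forgetting the last angle, and the remaining frequencies are Diophantine. By Fubini's theorem the quotient of $\mathcal K$ has positive measure. ∎
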